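\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Oh}{\hat{\mathscr{O}}}

\begin{document}

\title{Wild Kummer Singularities and Laurent Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schilson's description of the singularities of ordinary Kummer varieties in characteristic $2$. Both the generators and the relations come from one remark on Laurent polynomials. The method also yields the embedding dimension for arbitrary abelian varieties.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $2$. Let $A$ be an abelian variety of dimension $g\geq 2$ over $k$, with sign involution $\iota$ and Kummer variety $A/\iota$. The singular points of $A/\iota$ are wild quotient singularities. For $g=2$ they are understood through the work of Shioda \cite{shioda}, Artin \cite{artin} and Katsura \cite{katsura}. Schilson \cite{schilson} determined them in every dimension when $A$ is ordinary. The purpose of this note is to give a simpler proof of his theorem.

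To state it, let $B,C,D,L,M$ denote subsets of $\{1,\ldots,g\}$. Take indeterminates $X_1,\ldots,X_g$ and $T_M$, and put $P_i=X_i^3+X_i$. We abbreviate $X_M=\prod_{i\in M}X_i$, and likewise for $P_M$ and, later, $y_M$. Let $J$ be the ideal generated by the elements
\begin{align}
&T_\emptyset,\qquad X_i-T_{\{i\}}, \tag{R1}\label{R1}\\
&\sum_{L\subsetneq D}X_{D\smallsetminus L}\,T_L, \tag{R2}\label{R2}\\
&T_BT_C+\sum_{L\subsetneq B\cap C}X_{(B\cap C)\smallsetminus L}\,P_L\,T_{(B\cup C)\smallsetminus L} \tag{R3}\label{R3}\\
&\qquad\qquad+P_{B\cap C}\sum_{L\subsetneq B\smallsetminus C}X_{(B\smallsetminus C)\smallsetminus L}\,T_{L\cup(C\smallsetminus B)},\notag
\end{align}
where $1\leq i\leq g$, $|D|\geq 3$ and $|B|,|C|\geq 2$.

\begin{maintheorem}[Schilson]
If $A$ is ordinary, then each singular point of $A/\iota$ has completed local ring
\[
k\llbracket T_M,\,X_i \mid M\subset\{1,\ldots,g\},\ 1\leq i\leq g\rrbracket/J,
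\]
and this ring has embedding dimension $2^g-1$.
\end{maintheorem}

The proof in \cite{schilson}, the only earlier one known to us, starts from Weierstra\ss\ equations for a product of elliptic curves. It compares the invariants on this product with those of a linear action on $\mathbb{A}^{2g}_k$. Generators for the latter are due to Richman \cite{richman}, and the relations to Campbell and Wehlau \cite{cw}, who prove their completeness by a descent on leading terms. Formal groups then carry the result over to all ordinary abelian varieties.

We need no elliptic curves, no comparison with $\mathbb{A}^{2g}_k$, and neither of the two theorems on vector invariants. Instead we note that the matrix of the trace map does not involve the $P_i$. To find its kernel one may therefore set $P_i=1$, and then $\iota$ merely permutes Laurent monomials. This kernel gives the generators, because it is the ring of invariants. It also gives the linear relations, because a relation among traces is again an element of the kernel. Apart from standard facts on quotients and completions, the one external input is the classical fact that the formal group of an ordinary abelian variety is a formal torus.

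Several ingredients are borrowed. The relations \eqref{R2} and \eqref{R3} were found by Campbell and Wehlau, and we obtain \eqref{R2} as they do. The division into linear and quadratic relations is standard (\cite{dk}, Section~3.6). So is the use of orbit sums of Laurent monomials \cite{lorenz}. The passage to the formal group is Katsura's idea \cite{katsura}, also used in \cite{schilson}.

Section~1 contains the lemma on the trace map, Section~2 derives the presentation from it, and Section~3 finishes the proof of the theorem. Section~4 is a supplement on non-ordinary abelian varieties. There we treat supersingular factors and answer Question~5.1 of \cite{schilson} on the embedding dimension.

\section{Wild involutions}

In this section and the next, $\Lambda$ is a flat commutative algebra over $k[X_1,\ldots,X_g]$, and $P_1,\ldots,P_g$ are \emph{arbitrary} elements of $\Lambda$. Consider the $\Lambda$-algebra with involution
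\[
R=\Lambda[y_1,\ldots,y_g]/(y_i^2+X_iy_i+P_i\mid 1\leq i\leq g),\qquad \iota(y_i)=y_i+X_i .
\]
Rings of this shape also appear in \cite{artin} and \cite{ls}. We have $y_i\,\iota(y_i)=P_i$, and $R$ is a free $\Lambda$-module with basis $(y_M)$. The trace map $\Tr(f)=f+\iota(f)$ is $R^\iota$-linear. As the characteristic is $2$, its kernel is $R^\iota$, and $\Tr\circ\Tr=0$. Expanding $\prod_{i\in D}(y_i+X_i)$ gives
\begin{equation}\label{trace}
\Tr(y_D)=\sum_{L\subsetneq D}X_{D\smallsetminus L}\,y_L\qquad\text{for every subset }D.
\end{equation}

\begin{lemma}\label{key}
We have $R^\iota=\Lambda+\Tr(R)$.
\end{lemma}

\begin{proof}
The claim is that the sequence of free $\Lambda$-modules
\[
\Lambda\oplus R\xrightarrow{\ (c,f)\,\mapsto\,c+\Tr(f)\ }R\xrightarrow{\ \Tr\ }R
\]
is exact. By \eqref{trace}, the matrices of both maps have entries in $k[X_1,\ldots,X_g]$ and do not depend on the $P_i$. Since $\Lambda$ is flat, it suffices to treat the case $\Lambda=k[X_1,\ldots,X_g]$ and $P_1=\ldots=P_g=1$.

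In this case the equations say that $y_i$ is invertible and $X_i=y_i+y_i^{-1}$. Thus
\[
R=k[y_1^{\pm1},\ldots,y_g^{\pm1}],\qquad \iota(y_i)=y_i^{-1}.
\]
The involution permutes the Laurent monomials and fixes only the monomial $1$. Hence every invariant is a constant plus a linear combination of sums $m+m^{-1}=\Tr(m)$.
\end{proof}

\section{Generators and relations}

Let $J\subset\Lambda[T_M]$ be generated by \eqref{R1}--\eqref{R3}, formed with the given elements $P_i$. Here $\Lambda[T_M]$ is the polynomial ring in all $2^g$ indeterminates $T_M$.

\begin{prop}\label{pres}
The assignment $T_M\mapsto\Tr(y_M)$ defines an isomorphism of $\Lambda$-algebras $\psi\colon \Lambda[T_M]/J\rightarrow R^\iota$.
\end{prop}

\begin{proof}
We first check the relations. For \eqref{R1}, note that $\Tr(1)=0$ and $\Tr(y_i)=X_i$. For \eqref{R2}, apply $\Tr$ to \eqref{trace}. For \eqref{R3}, the identities $y_i^2=X_iy_i+P_i$ and $y_i\,\iota(y_i)=P_i$, used for $i\in B\cap C$, give
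\begin{align*}
y_B\,y_C&=\sum_{L\subset B\cap C}X_{(B\cap C)\smallsetminus L}\,P_L\,y_{(B\cup C)\smallsetminus L},\\
\iota(y_B)\,y_C&=P_{B\cap C}\sum_{L\subset B\smallsetminus C}X_{(B\smallsetminus C)\smallsetminus L}\,y_{L\cup(C\smallsetminus B)}.
\end{align*}
Add these two equations. The summands for $L=B\cap C$ in the first and $L=B\smallsetminus C$ in the second are equal and cancel. Now apply $\Tr$. The left side becomes $\Tr(\Tr(y_B)\,y_C)=\Tr(y_B)\Tr(y_C)$, and we get \eqref{R3}. So $\psi$ is well defined. It is surjective by Lemma~\ref{key}.

For injectivity, write $Q=\Lambda[T_M]/J$ and let $\tau\colon R\rightarrow Q$ be the $\Lambda$-linear map with $\tau(y_M)=T_M$. Then $\psi\circ\tau=\Tr$. We make two observations.

\smallskip
$(i)$ \emph{We have $Q=\Lambda\cdot 1+\tau(R)$.} Indeed, the right side is the $\Lambda$-span of $1$ and the $T_M$. It contains every product $T_BT_C$, by \eqref{R3} if $|B|,|C|\geq2$ and by \eqref{R1} otherwise.

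\smallskip
$(ii)$ \emph{The map $\tau$ vanishes on $R^\iota$.} By Lemma~\ref{key} we only have to test $1$ and the $\Tr(y_D)$. We have $\tau(1)=T_\emptyset=0$, and by \eqref{trace} the element $\tau(\Tr(y_D))$ is the sum \eqref{R2}. This is zero in $Q$ if $|D|\geq3$. If $|D|\leq2$, it is $0$, $X_iT_\emptyset$ or $X_iX_jT_\emptyset+X_iT_{\{j\}}+X_jT_{\{i\}}$, and vanishes by \eqref{R1}.

\smallskip
Suppose now that $\psi(q)=0$, and use $(i)$ to write $q=c+\tau(f)$ with $c\in\Lambda$. Then $c=\Tr(f)$ in $R$. By \eqref{trace}, the coordinates of a trace in the basis $(y_M)$ lie in $(X_1,\ldots,X_g)\Lambda$, so $c=\sum c_iX_i$ with $c_i\in\Lambda$. By \eqref{R1} we get $q=\tau(h)$ for $h=f+\sum c_iy_i$. Since $\Tr(h)=\psi(q)=0$, the element $h$ is invariant, and $q=0$ by $(ii)$.
\end{proof}

\begin{cor}\label{local}
Assume moreover that $\Lambda$ is a power series ring in $d$ variables over $k$ whose maximal ideal $\mathfrak{n}$ contains all $X_i$ and $P_i$. Then $R$ and $R^\iota$ are complete local rings, $R^\iota\cong\Lambda\llbracket T_M\rrbracket/J$, and $R^\iota$ has embedding dimension $d+2^g-(g+1)$.
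\end{cor}

\begin{proof}
The ring $R$ is finite over $\Lambda$, and $R/\mathfrak{n}R=k[y_1,\ldots,y_g]/(y_1^2,\ldots,y_g^2)$ is local. Hence $R$ and its $\Lambda$-subalgebra $R^\iota$ are complete local rings. All traces lie in $\mathfrak{n}R$, so the maximal ideal of $R^\iota$ is the image of the ideal generated by $\mathfrak{n}$ and the $T_M$. Completing the presentation of Proposition~\ref{pres} at this ideal gives $R^\iota\cong\Lambda\llbracket T_M\rrbracket/J$.

The power series ring $\Lambda\llbracket T_M\rrbracket$ has $d+2^g$ variables. The elements \eqref{R2} and \eqref{R3} lie in the square of its maximal ideal, while the $g+1$ elements \eqref{R1} are linearly independent modulo this square.
\end{proof}

\section{Formal tori}

We recall the classical fact that is needed (\cite{katz}, Section~2): \emph{the formal group of a $g$-dimensional ordinary abelian variety $A$ over $k$ is isomorphic to $\hat{\mathbb{G}}_m^g$.} The reason is that the dual $A^t$ is isogenous to $A$, hence ordinary, so that the \'etale quotient of $A^t[2^n]$ is $(\mathbb{Z}/2^n\mathbb{Z})^g$. Its Cartier dual $\mu_{2^n}^g$ is a connected subgroup of $A[2^n]$, and is the whole identity component because both have order $2^{ng}$. One then passes to the limit over $n$, using a basis of the Tate module of $A^t$. In coordinates, we obtain
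\begin{equation}\label{torus}
\Oh_{A,0}\cong k\llbracket u_1-1,\ldots,u_g-1\rrbracket,\qquad \iota(u_i)=u_i^{-1}.
\end{equation}

\begin{proof}[Proof of the Theorem]
The map $A\rightarrow A/\iota$ is \'etale outside the $2$-torsion, so a singular point is the image of a $2$-torsion point. Translation by that point commutes with $\iota$, so we may assume that it is the origin. The origin is the only point of its fibre, and completion is flat, hence preserves the kernel of $\Tr$. The ring to be computed is therefore $(\Oh_{A,0})^\iota$.

Form $R$ with $\Lambda=k\llbracket X_1,\ldots,X_g\rrbracket$ and $P_i=X_i^3+X_i$. It is a complete local ring, and its defining equations $y_i^2+X_iy_i+X_i^3+X_i$ have the linear terms $X_i$. Thus $R=k\llbracket y_1,\ldots,y_g\rrbracket$. Put $e_i=1+X_i^2$ and $u_i=1+y_i/e_i$. The $e_i$ are invariant units, so the $u_i-1$ form a regular system of parameters of $R$. Since $P_i=e_iX_i$, we have
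\[
u_i\,\iota(u_i)=1+\frac{X_i}{e_i}+\frac{P_i}{e_i^2}=1.
\]
By \eqref{torus} there is an isomorphism $R\cong\Oh_{A,0}$ compatible with $\iota$. Both assertions now follow from Corollary~\ref{local} with $d=g$.
\end{proof}

\section{Non-ordinary abelian varieties}

This section gives two further applications of Sections~1 and~2. It plays no role in the proof of the theorem.

\medskip
\noindent
\emph{Supersingular factors}. Let $E$ be the supersingular elliptic curve $\eta^2+\eta=\xi^3$, on which $\iota(\xi,\eta)=(\xi,\eta+1)$. Put $V=1/\xi$. The uniformizer $y=\xi/\eta$ at the origin satisfies $y\,\iota(y)=V$ and $y+\iota(y)=V^2$, whence
\[
\Oh_{E,0}=k\llbracket V\rrbracket[y]/(y^2+V^2y+V).
\]
Suppose that the formal group of $A$ is $\hat{\mathbb{G}}_m^r\times\hat{E}^{g-r}$, as is the case for any product of elliptic curves. Then Corollary~\ref{local} describes the singularities of $A/\iota$ if we take $\Lambda=k\llbracket X_1,\ldots,X_r,V_{r+1},\ldots,V_g\rrbracket$, with $P_i=X_i^3+X_i$ for $i\leq r$, and $X_j=V_j^2$, $P_j=V_j$ for $j>r$. With a polynomial ring for $\Lambda$, Proposition~\ref{pres} likewise contains the affine presentation of \cite{schilson}, Proposition~3.4.

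\medskip
\noindent
\emph{Embedding dimension}. Schilson asks whether the value $2^g-1$ persists for all abelian varieties (\cite{schilson}, Question~5.1). To see that it does, we regard $A/\iota$ as a fibre of the addition map on the symmetric square of $A$. For abelian surfaces, such fibres were studied by Schr\"oer \cite{schroeer}.

\begin{prop}
For every abelian variety $A$ of dimension $g\geq2$ over $k$, the singular points of $A/\iota$ have embedding dimension $2^g-1$.
\end{prop}

\begin{proof}
As in Section~3, the ring in question is $(\Oh_{A,0})^\iota$. Write $\Oh_{A,0}=k\llbracket y_1,\ldots,y_g\rrbracket$ and $S=\Oh_{A\times A,0}=k\llbracket y_1,z_1,\ldots,y_g,z_g\rrbracket$, and let $\sigma$ exchange $y_i$ and $z_i$. Then $(S,\sigma)$ is the ring with involution of Section~1 for
\[
X_i=y_i+z_i,\qquad P_i=y_iz_i,\qquad \Lambda=k\llbracket X_1,P_1,\ldots,X_g,P_g\rrbracket .
\]
By Corollary~\ref{local}, the ring $S^\sigma$ has embedding dimension $2^g-1+g$.

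Let $F_i\in S^\sigma$ be the pullback of $y_i$ under the addition map. Its linear term is $y_i+z_i$. So $F_1,\ldots,F_g$ is a regular sequence in $S$, and is linearly independent in the cotangent space of $S$, hence also in that of $S^\sigma$. Put $S_j=S/(F_1,\ldots,F_j)$. The kernel of the addition map is the antidiagonal, so $(S_g,\sigma)\cong(\Oh_{A,0},\iota)$. It therefore suffices to prove that $S_j^\sigma=S_{j-1}^\sigma/(F_j)$ for $1\leq j\leq g$.

Let $H_j=S_j^\sigma/\Tr(S_j)$, which equals $H^n(\langle\sigma\rangle,S_j)$ for every $n\geq1$. By Lemma~\ref{key}, the map $\Lambda/(X_1,\ldots,X_g)\rightarrow H_0$ is surjective. Restriction to the diagonal $z_i=y_i$ kills traces and sends $P_i$ to $y_i^2$, so it identifies $H_0$ with $k\llbracket y_1^2,\ldots,y_g^2\rrbracket$. It sends $F_i$ to the pullback of $y_i$ under multiplication by $2$, which is a finite morphism. Hence the $F_i$ form a system of parameters of $H_0$, and thus a regular sequence in $H_0$.

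Assume inductively that $H_{j-1}=H_0/(F_1,\ldots,F_{j-1})$, so that multiplication by $F_j$ is injective on $H_{j-1}$. Then all connecting maps vanish in the cohomology sequence of
\[
0\longrightarrow S_{j-1}\xrightarrow{\ F_j\ }S_{j-1}\longrightarrow S_j\longrightarrow0 .
\]
In degree $0$ this gives $S_j^\sigma=S_{j-1}^\sigma/(F_j)$. In degree $1$ it gives $H_j=H_{j-1}/(F_j)$, which continues the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{artin}
M.~Artin, \emph{Wildly ramified $\mathbb{Z}/2$ actions in dimension two}, Proc. Amer. Math. Soc. \textbf{52} (1975), 60--64.

\bibitem{cw}
H.~E.~A. Campbell and D.~L. Wehlau, \emph{The second main theorem vector for the modular regular representation of $C_2$}, Adv. Math. \textbf{252} (2014), 641--651; arXiv:1308.3710.

\bibitem{dk}
H.~Derksen and G.~Kemper, \emph{Computational invariant theory}, Encyclopaedia Math. Sci. 130, Springer, Berlin, 2002.

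\bibitem{katsura}
T.~Katsura, \emph{On Kummer surfaces in characteristic $2$}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, Tokyo, 1978, 525--542.

\bibitem{katz}
N.~Katz, \emph{Serre--Tate local moduli}, Surfaces alg\'ebriques (Orsay, 1976--78), Lecture Notes in Math. 868, Springer, Berlin, 1981, 138--202.

\bibitem{lorenz}
M.~Lorenz, \emph{Multiplicative invariant theory}, Encyclopaedia Math. Sci. 135, Springer, Berlin, 2005.

\bibitem{ls}
D.~Lorenzini and S.~Schr\"oer, \emph{Moderately ramified actions in positive characteristic}, Math. Z. \textbf{295} (2020), 1095--1142; arXiv:1904.08371.

\bibitem{richman}
D.~R. Richman, \emph{On vector invariants over finite fields}, Adv. Math. \textbf{81} (1990), 30--65.

\bibitem{schilson}
B.~Schilson, \emph{Wild singularities of Kummer varieties}, arXiv:1906.04665 (2019).

\bibitem{schroeer}
S.~Schr\"oer, \emph{The Hilbert scheme of points for supersingular abelian surfaces}, Ark. Mat. \textbf{47} (2009), 143--181.

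\bibitem{shioda}
T.~Shioda, \emph{Kummer surfaces in characteristic $2$}, Proc. Japan Acad. \textbf{50} (1974), 718--722.

\end{thebibliography}

\end{document}
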